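\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate,tikz}
\usepackage[margin=3cm]{geometry}

\title{Near-colorings of planar graphs with girth 5, 6, and 7}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newenvironment{proof}{\par \noindent \textsc{Proof.} }{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\begin{document}
\maketitle

\begin{abstract}
A \emph{$(k,j)$-coloring} of a graph splits its vertices into two sets that induce subgraphs with maximum degree at most $k$ and at most $j$. We prove that every planar graph with girth at least 5 is $(2,2)$-colorable and that every planar graph with girth at least 7 is $(3,0)$-colorable. Both results are best possible, and they answer two questions of Montassier and Ochem. We also prove that every planar graph with girth at least 6 is $(2,1)$-colorable. As a consequence, we find the exact girth at which planar $(k,j)$-colorability passes from NP-complete to trivial, for all $k,j\ge2$ and for the pairs $(2,1)$, $(3,1)$, and $(3,0)$.
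\end{abstract}

\section{Introduction}

A \emph{$(d_1,\ldots,d_l)$-coloring} of a graph gives each vertex one of $l$ colors, so that a vertex of the $i$-th color has at most $d_i$ neighbors of that color. Cowen, Cowen, and Woodall~\cite{CCW} proved that planar graphs have $(2,2,2)$-colorings. With two colors, a condition on the girth is needed: for all $k$ and $j$, some planar graph with girth 4 has no $(k,j)$-coloring~\cite{MO}. We first review what is known for larger girth. We write ${\rm mad}(G)$ for the largest average degree of a subgraph of $G$. It is less than $2g/(g-2)$ if $G$ is planar with girth $g$.

\paragraph{$(k,0)$-coloring.}
For every $k$, Borodin \emph{et al.}~\cite{BIMOR} found a planar graph with girth 6 and no $(k,0)$-coloring. Borodin and Kostochka~\cite{BK} showed that ${\rm mad}(G)\le\frac{3k+2}{k+1}$ guarantees a $(k,0)$-coloring when $k\ge2$. This gives $(4,0)$-colorings at girth 7 and $(2,0)$-colorings at girth 8. Their bound is sharp, so the maximum average degree alone cannot give $(3,0)$-colorings at girth 7. Montassier and Ochem~\cite{MO} built a planar graph with girth 7 and no $(2,0)$-coloring. Kim, Kostochka, and Zhu~\cite{KKZ} obtained $(1,0)$-colorings at girth 11.

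\paragraph{$(k,1)$-coloring.}
Planar graphs with girth at least 7 are $(1,1)$-colorable, by a theorem of Borodin, Kostochka, and Yancey~\cite{BKY}. At girth 6, the $(4,1)$-colorings given by~\cite{BK} were improved to $(3,1)$-colorings by Kostochka, Xu, and Zhu~\cite{KXZ}. At girth 5, there are $(10,1)$-colorings~\cite{CCJS} and even $(9,1)$-colorings~\cite{LLL}, but a $(3,1)$-coloring need not exist~\cite{MO}.

\paragraph{$(k,j)$-coloring with $k,j\ge2$.}
Planar graphs with girth at least 6 are $(2,2)$-colorable~\cite{Skr,HS}, so only girth 5 is in question. Planar graphs with girth at least 5 were shown to be $(4,4)$-colorable by \v{S}krekovski~\cite{Skr}, $(6,2)$-colorable by Borodin and Kostochka~\cite{BK}, $(5,3)$-colorable by Choi and Raspaud~\cite{CR}, and $(4,3)$-colorable by Choi, Yu, and Zhang~\cite{CYZ}.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
girth & $(k,0)$ & $(k,1)$ & $(k,2)$ & $(k,3)$\\ \hline
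3, 4 & $\times$ & $\times$ & $\times$ & $\times$\\ \hline
5 & $\times$ & $(9,1)$ & $(6,2)\to\mathbf{(2,2)}$ & $(4,3)\to\mathbf{(2,2)}$\\ \hline
6 & $\times$ & $(3,1)\to\mathbf{(2,1)}$ & $(2,2)$ & \\ \hline
7 & $(4,0)\to\mathbf{(3,0)}$ & $(1,1)$ & & \\ \hline
8 & $(2,0)$ & & & \\ \hline
11 & $(1,0)$ & & & \\ \hline
\end{tabular}
\caption{Colorings of planar graphs with given girth. The results of this paper are in bold. A cross indicates that no value of $k$ works.}
\label{tab}
\end{center}
\end{table}

Table~\ref{tab} collects these results. In 2013, Montassier and Ochem asked five questions about its entries, including the following two.

\begin{question}[\cite{MO}]\label{q}{\ }
\begin{enumerate}
\item Does girth at least 5 force a planar graph to have a $(2,2)$-coloring?
\item Does girth at least 7 force a planar graph to have a $(3,0)$-coloring?
\end{enumerate}
\end{question}

We answer both in the affirmative, and we improve the entry for girth 6.

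\begin{theorem}\label{t5}
Every planar graph with girth at least 5 is $(2,2)$-colorable.
\end{theorem}

\begin{theorem}\label{t7}
Every planar graph with girth at least 7 is $(3,0)$-colorable.
\end{theorem}

\begin{theorem}\label{t6}
Every planar graph with girth at least 6 is $(2,1)$-colorable.
\end{theorem}

By the examples quoted above, neither the girth nor any of the degree bounds can be lowered in Theorems~\ref{t5} and~\ref{t7}. The other three questions of~\cite{MO}, on $(1,0)$-colorings at girth 10, $(1,1)$-colorings at girth 6, and $(4,1)$-colorings at girth 5, are not settled here.

For $(k,j)\ne(0,0)$, let $g_{k,j}$ denote the largest girth of a planar graph with no $(k,j)$-coloring. It is proved in~\cite{MO} that $(k,j)$-colorability is NP-complete for planar graphs with girth $g_{k,j}$. Our theorems and the same examples give the value of this threshold.

\begin{corollary}
We have $g_{k,j}=4$ for all $k,j\ge2$, $g_{2,1}=g_{3,1}=5$, and $g_{3,0}=6$.
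\end{corollary}

Our proofs use the potential method with vertex capacities, as developed in~\cite{BK,BKY,KY,KXZ}. The potential here is a function of a set of edges, and the contribution of a vertex is a concave function of its degree in that set. Following an idea of Thomassen~\cite{Tho}, we also keep all constrained vertices on the outer face during the induction.

We prove Theorem~\ref{t7} in Section~\ref{s7}. Section~\ref{sp} sets up the induction for the other two theorems. We finish the proof of Theorem~\ref{t6} in Section~\ref{s6} and that of Theorem~\ref{t5} in Section~\ref{s5}.

\paragraph{Notations.}
Graphs are finite and simple. A $k$-vertex has degree $k$. For a set $F$ of edges, $d_F(v)$ is the number of edges of $F$ at $v$, and $F$ \emph{touches} $v$ if $d_F(v)\ge1$. The components of $F$ are those of the graph that it forms. We write $F+e$ and $F-e$ for $F\cup\{e\}$ and $F\setminus\{e\}$. The length $|f|$ of a face $f$ is that of its boundary walk, and everything on this walk is counted with multiplicity.

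\section{Planar graphs with girth 7 are $(3,0)$-colorable}\label{s7}

Let $\varphi(0)=0$ and $\varphi(d)=2+\min(d,3)$ for $d\ge1$. For a set $F$ of edges, let
\[\pi(F)=\sum_v\varphi(d_F(v))-3|F|.\]
Theorem~\ref{t7} follows from the next two lemmas. The first one does not need planarity. It starts with a flow argument in the spirit of Hakimi's orientation theorem~\cite{Hak}.

\begin{lemma}
If $\pi(F)\ge0$ for every $F\subseteq E(G)$, then $G$ is $(3,0)$-colorable.
\end{lemma}

\begin{proof}
Each edge has to send three units to its ends. Each vertex has two stores. The first accepts two units from any of its edges. The second accepts three units, but at most one from each edge. So a vertex $v$ can accept $\varphi(d_F(v))$ units from a set $F$. By the max-flow min-cut theorem, all the units can be sent, in integer amounts. A vertex receives at most 5 units in total, and at most 4 from any two edges.

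A vertex \emph{owns} an edge if it receives at least two units from it. Every edge has exactly one owner. A vertex owns at most two edges, and if it owns two, then it receives exactly two units from each.

We call the colors 3 and 0. Give color 0 to the vertices that own no edge and color 3 to those that own two. If $v$ owns exactly one edge $vu$, draw an arc $v\to u$, whose \emph{value} (2 or 3) is the number of units that $v$ receives from $vu$. An odd directed cycle has two consecutive arcs of equal value. Choose such a pair in each odd directed cycle. Declare the second arc of the pair \emph{exceptional} if the value is 2, and the first arc if the value is 3. Since out-degrees are at most 1, we can color the remaining vertices so that both ends of each exceptional arc have color 3, and the ends of every other arc have distinct colors.

Every edge either carries an arc or has an owner with color 3. So color 0 forms a stable set.

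Now let $z$ have color 3. Call a neighbor $y$ \emph{paid} if $z$ receives a unit from $zy$. If $y$ is not paid, then $y\to z$ is an arc of value 3, so $y$ has color 0 unless this arc is exceptional. There are three cases.
\begin{itemize}
\item $z$ owns two edges. Then $z$ has at most three paid neighbors and lies on no directed cycle.
\item The arc leaving $z$ has value 2. Then $z$ has at most four paid neighbors, and no exceptional arc of value 3 enters $z$. One paid neighbor has color 0: the head of the arc leaving $z$ or, if this arc is exceptional, the predecessor of $z$ on the cycle.
\item The arc leaving $z$ has value 3. Then $z$ has at most three paid neighbors. If an exceptional arc enters $z$, then the arc leaving $z$ is not exceptional, and its head is a paid neighbor with color 0.
\end{itemize}
In each case, at most three neighbors of $z$ have color 3.
\end{proof}

\begin{lemma}
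If $G$ is planar with girth at least 7, then $\pi(F)\ge0$ for every $F\subseteq E(G)$.
\end{lemma}

\begin{proof}
Let $F$ be minimal with $\pi(F)<0$. Then $F$ is connected. Deleting a 1-vertex, or the middle one of three consecutive 2-vertices, does not increase $\pi$, so $F$ has neither. Suppress the 2-vertices to get a plane graph with $n$ vertices and $m$ edges. Each of its edges stands for a path of length $\ell\le3$, which contributes $4(\ell-1)-3\ell=-(4-\ell)$ to $\pi(F)$. A face $f$ of $F$ is bounded by $m_f\ge3$ such paths, because $|f|\ge7$. Hence $4m_f-|f|\le5(m_f-2)$, and Euler's formula gives
\[\pi(F)=5n-\tfrac12\sum_f(4m_f-|f|)\ge5n-\tfrac52\sum_f(m_f-2)=10.\]
This is a contradiction.
\end{proof}

\section{Capacities and potential}\label{sp}

From now on, the colors are 1 and 2. An \emph{instance} is a plane graph in which every vertex is either \emph{precolored} or \emph{free}. A precolored vertex $v$ has a color and a \emph{capacity} in $\{0,1,2\}$, and its \emph{weight} $\beta(v)$ is its capacity. A free vertex has a capacity for each color, and it has one of four types:
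\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
type & plain & leaning & tied & rigid\\ \hline
capacities & $(2,2)$ & $(2,1)$ or $(1,2)$ & $(1,1)$ & $(0,0)$\\ \hline
weight $\beta$ & 4 & 3 & 2 & 1\\ \hline
\end{tabular}
\end{center}
The \emph{load} of a colored vertex is the number of its neighbors with the same color. A \emph{coloring} of an instance extends the precoloring so that the load of each vertex is at most its capacity for its color. Isolated vertices are discarded whenever they appear. For a set $F$ of edges, $G[F]$ is the instance obtained from $G$ by keeping only the edges of $F$.

The \emph{supply} of a vertex $v$ is given by $\sigma_v(0)=0$ and, for $d\ge1$, by
\[\sigma_v(d)=\begin{cases}\min(d+1,\beta(v))&\text{if $v$ is free,}\\ \min(d,\beta(v))&\text{if $v$ is precolored.}\end{cases}\]
The \emph{potential} of a set $F$ of edges is
\[\rho(F)=\sum_v\sigma_v(d_F(v))-2|F|.\]
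Informally, every edge needs two units. Either both ends reserve one unit of capacity for it, or one free end gives two units by taking the color opposite to the other end.

An instance is \emph{sparse} if every set of edges has potential at least 0. It is \emph{nearly sparse} if this holds for every proper subset of the edge set, and the whole edge set has potential at least $-1$. To \emph{fix} a free vertex that is not plain is to precolor it with a color of largest capacity, keeping that capacity. This lowers $\sigma_v(d)$ by exactly 1 for each $d\ge1$.

A vertex is \emph{exposed} if it lies in the closure of the outer face of the subgraph induced by the free vertices. It stays exposed when edges are deleted or vertices are precolored. Every neighbor of an exposed precolored vertex is exposed. Hence:
\begin{quote}
$(*)$ If we precolor all the vertices of a connected subgraph that contains an exposed vertex, then they all become exposed.
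\end{quote}

We treat two settings at once. For $g=5$, the \emph{ordinary} vertices are the plain ones, and we allow at most one rigid vertex. For $g=6$, the \emph{ordinary} vertices are the leaning ones, and we allow no plain or rigid vertex. An instance that meets these restrictions is \emph{admissible} if it has girth at least $g$ and every vertex that is not ordinary is exposed.

\begin{theorem}\label{main}
For $g\in\{5,6\}$, every sparse admissible instance has a coloring.
\end{theorem}

By the next lemma, an admissible instance with only ordinary vertices is sparse. So Theorem~\ref{main} implies Theorems~\ref{t5} and~\ref{t6}.

\begin{lemma}\label{ord}
In an admissible instance, a nonempty set $F$ that touches only ordinary vertices has $\rho(F)\ge2$.
\end{lemma}

\begin{proof}
Let $F$ be a minimal counterexample, with $n$ vertices of which $n_2$ have degree 2. It is connected, and it is not a single edge. Deleting an edge at a 1-vertex or between two 2-vertices does not increase $\rho$, so $F$ has no such edge. If $g=6$, then $\rho(F)=3n-2|F|\ge6$. If $g=5$, then a face $f$ has $n_2(f)\le\lfloor|f|/2\rfloor$ vertices of degree 2, and
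\[\rho(F)=4n-n_2-2|F|=8+\sum_f\left(|f|-\tfrac12n_2(f)-4\right)\ge8.\]
Both cases are contradictions.
\end{proof}

A coloring of $G[F]$ is \emph{good} if every vertex $v$ touched by $F$ has at least $\beta(v)-\sigma_v(d_F(v))$ units of unused capacity. Given a good coloring, we obtain the instance $G/F$ by deleting $F$ and precoloring each such $v$ with its color and with capacity $\beta(v)-\sigma_v(d_F(v))$. A coloring of $G/F$ completes the good coloring to a coloring of $G$. The potential of a set $X$ in $G/F$ is
\begin{equation}\label{res}
\rho(F\cup X)-\rho(F).
\end{equation}

\begin{lemma}\label{good}
A coloring of $G[F]$ with the fewest monochromatic edges is good. This remains true if we minimize only over the colorings of an instance obtained from $G[F]$ by making a plain vertex tied, or by making a tied vertex rigid or precolored.
\end{lemma}

\begin{proof}
The condition is automatic except at a plain or leaning vertex with $d_F=1$, where load 0 suffices, and at a plain vertex with $d_F=2$, where load at most 1 suffices. If the load of such a vertex is larger, then all its edges are monochromatic. Changing its color then gives a coloring with fewer monochromatic edges.
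\end{proof}

\begin{lemma}\label{gain}
Let $qv$ be an edge of a nearly sparse instance. Suppose that $q$ is precolored with capacity less than its degree, and that $v$ is tied or rigid. Then fixing $v$ with the color opposite to $q$ and deleting $qv$ gives a sparse instance.
\end{lemma}

\begin{proof}
Only the sets $X$ that touch $v$ lose potential, and they lose 1. For such a set, $\rho(X)=\rho(X+qv)+2-\mu$, where $\mu\in\{0,1\}$ is the increase in the supply of $q$. If $X+qv$ is not the whole edge set, then $\rho(X+qv)\ge0$. Otherwise, $\rho(X+qv)\ge-1$ and $\mu=0$. In both cases, $\rho(X)\ge1$.
\end{proof}

Now let $G$ be a counterexample to Theorem~\ref{main} with the fewest edges and, subject to this, with the least total weight. Let $E$ be its edge set. A set is \emph{proper} if it is not $E$. We get a contradiction whenever we build a smaller sparse admissible instance whose colorings yield colorings of $G$. In our constructions, admissibility follows from $(*)$ unless we give another reason.

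\begin{lemma}\label{basic}{\ }
\begin{enumerate}[(a)]
\item Every nonempty proper set has potential at least 1.
\item No vertex is precolored.
\item $\rho(E)=0$.
\item $G$ is connected and has minimum degree at least 2. No edge joins two vertices that both have degree less than their weight.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $F$ is nonempty and proper with $\rho(F)=0$. By minimality and Lemma~\ref{good}, $G[F]$ has a good coloring. Every component of $F$ has potential 0, so it touches an exposed vertex by Lemma~\ref{ord}. Thus $G/F$ is admissible. It is sparse by~\eqref{res}, a contradiction.

(b) Let $u$ be precolored and let $z$ be a neighbor of $u$. Both are exposed. If $u$ has capacity 0, then $\rho(\{uz\})=\sigma_z(1)-2$. So $z$ is free, $E=\{uz\}$ by (a), and $G$ has a coloring. Hence every precolored vertex has positive capacity.

If $z$ can be fixed with the color opposite to $u$, do so and delete $uz$. The result is sparse by (a). Otherwise, $z$ is precolored, or plain, or leaning with capacity 2 for the color of $u$. Delete $uz$ and lower by 1 the capacities of $u$ and $z$; if $z$ is free, lower only its capacity for the color of $u$. In a set $F$, the supply of each of $u$ and $z$ drops by at most 1, and it drops only if adding $uz$ to $F$ would not increase that supply. So if both supplies drop, then $\rho(F)=\rho(F+uz)+2\ge2$. Together with (a), this shows that the new instance is sparse. Its colorings are colorings of $G$.

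(c) If $\rho(E)\ge1$, take a vertex on the outer face. Make it leaning if it is plain, and fix it otherwise. The instance stays sparse by (a), and its total weight decreases.

(d) Connectivity follows from (a) and (c). A 1-vertex can be colored last, opposite to its neighbor. If both ends of an edge $e$ have degree less than their weight, then $\rho(E-e)=\rho(E)=0$, contrary to (a).
\end{proof}

Call a path $amb$ a \emph{link} if $m$ is a plain or leaning 2-vertex. By Lemma~\ref{basic}(d), neither $a$ nor $b$ is such a vertex. Let $H$ be the plane graph obtained from $G$ by suppressing the middle vertices of all links. It is simple because of the girth. We call its members \emph{connections}: a connection is either a link or an \emph{edge of $H$}, that is, an edge of $G$ in no link. Plain and leaning vertices of $H$ have degree at least 3, so
\begin{equation}\label{tot}
0=\rho(E)=\sum_{v\in V(H)}\beta(v)-2e-\ell,
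\end{equation}
where $e$ and $\ell$ count the edges and the links of $H$. For a face $f$, let $e_f$ and $\ell_f$ count the edges and the links on its boundary. Then $e_f+2\ell_f\ge g$.

\begin{lemma}\label{adj}
If an edge of $H$ has a tied end, then its other end is plain.
\end{lemma}

\begin{proof}
Otherwise, fix the other end. The instance becomes nearly sparse, and the capacity of this end is less than its degree. Lemma~\ref{gain} gives a contradiction.
\end{proof}

\section{Planar graphs with girth 6 are $(2,1)$-colorable}\label{s6}

Let $g=6$. Every vertex of $H$ is leaning or tied. Let $t$ be the number of tied vertices. By~\eqref{tot} and Euler's formula,
\[0=3|V(H)|-t-2e-\ell=6-t+\sum_f\left(\tfrac12e_f+\ell_f-3\right).\]
Every term of the sum is nonnegative. The tied vertices lie on the outer face $f_0$, and by Lemma~\ref{adj} all their connections are links. So $\ell_{f_0}\ge t$, and the right-hand side is at least 3. This contradiction proves Theorem~\ref{main} for $g=6$.

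\section{Planar graphs with girth 5 are $(2,2)$-colorable}\label{s5}

Let $g=5$. The same kind of count now fails at one place only, namely at the outer links with two tied ends. We exclude the three configurations of Figure~\ref{fig}, and then show that the inner faces make up for these links.

In this section, a \emph{set} is a set of connections, and we identify it with the corresponding set of edges of $G$. If it has $e(F)$ edges and $\ell(F)$ links, then
\[\rho(F)=\sum_{v\in V(H)}\sigma_v(d_F(v))-2e(F)-\ell(F).\]
Recall that the supply of a touched tied vertex is always 2, and that of a plain vertex is 2, 3, or 4 for degree 1, 2, or at least 3. Our constructions never change the middle vertex of a link that is kept, and removing a lone edge of such a link from a set of edges does not increase the potential. So it is enough to test sparsity on sets of connections. When a set is being tested, $[z]$ is 1 if it touches $z$ and 0 otherwise.

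An edge of $H$ is \emph{satisfied} if its ends have distinct colors. A link is \emph{satisfied} if its ends have the same color. A satisfied connection can be deleted, since we can restore it without adding to any load. An unsatisfied link can be deleted if one of its ends \emph{pays} one unit of capacity: we give the middle vertex the color of that end.

We use two consequences of Lemma~\ref{basic}. First, a set $S$ with potential 1 is connected, and it touches an exposed vertex by Lemma~\ref{ord}. So $G/S$ is admissible, and it is nearly sparse by~\eqref{res}. Second, for proper sets $S$ and $S'$ we have $\rho(S\cup S')\le\rho(S)+\rho(S')$, and
\begin{equation}\label{cup}
\rho(S\cup S')\le\rho(S)+\rho(S')-1\quad\text{if $S$ and $S'$ touch a common vertex.}
\end{equation}
Indeed, supplies are concave, so $\rho(S\cup S')+\rho(S\cap S')\le\rho(S)+\rho(S')$. If $S\cap S'$ is empty, use that $\sigma_v(a+b)<\sigma_v(a)+\sigma_v(b)$ for a free vertex $v$ and $a,b\ge1$.

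\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[t/.style={draw,rectangle,minimum size=5.5mm,inner sep=0pt},p/.style={draw,circle,minimum size=5.5mm,inner sep=0pt}]
\node[t](v)at(0,0){$v$};\node[t](w)at(1.6,0){$w$};
\node[p](x)at(0,-1.3){$x$};\node[p](y)at(1.6,-1.3){$y$};
\draw(v)--(x) (w)--(y);\draw[dashed](v)--(w) (w)--(x) (x)--(y);
\begin{scope}[xshift=3.6cm]
\node[t](v)at(0,0){$v$};\node[t](w)at(1.6,0){$w$};
\node[p](x)at(0,-1.3){$x$};\node[p](y)at(1.6,-1.3){$y$};
\draw(v)--(x) (x)--(y);\draw[dashed](v)--(w) (w)--(x) (w)--(y);
\end{scope}
\begin{scope}[xshift=7.2cm]
\node[t](v)at(0,0){$v$};\node[t](w)at(1.6,0){$w$};\node[t](u)at(3.2,0){$v'$};
\node[p](x)at(0.7,-1.3){$x$};\node[p](y)at(2.5,-1.3){$x'$};
\draw(v)--(x) (u)--(y);\draw[dashed](v)--(w) (w)--(u) (w)--(x) (w)--(y) (x)--(y);
\end{scope}
\end{tikzpicture}
\caption{The configurations of Claims~\ref{cB}, \ref{cA}, and~\ref{cC}. Squares are tied vertices, solid lines are edges, and dashed lines are links.}
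\label{fig}
\end{center}
\end{figure}

\begin{claim}\label{three}
A tied vertex whose connections are all links has degree at least 4.
\end{claim}

\begin{proof}
Otherwise, delete its links and color the rest. Give it a color that is most frequent among the other ends of these links. It has to pay for at most one link.
\end{proof}

\begin{claim}\label{gap}
Let $vx$ be an edge of $H$ such that $v$ is tied and $x$ is incident with a link. Then $x$ is plain with degree at least 4, and the following hold for every set $S$ that does not touch $v$.
\begin{enumerate}[(a)]
\item If $S$ touches $x$, then $\rho(S)\ge2$.
\item If $d_S(x)\ge3$ and $S$ misses a connection at $x$ other than $vx$, then $\rho(S)\ge3$.
\end{enumerate}
\end{claim}

\begin{proof}
The first assertion follows from Lemmas~\ref{adj} and~\ref{basic}(d).

(a) Suppose that $\rho(S)=1$. In $G/S$, the vertex $x$ has capacity $\max(3-d_S(x),0)$, which is less than its degree. Lemma~\ref{gain} gives a contradiction.

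(b) Suppose that $\rho(S)=2$. Then $S$ is connected by (a). Make $x$ tied in $G[S]$. This instance is sparse by (a). It is admissible because $x$ is exposed once $v$ is gone. By Lemma~\ref{good}, $G[S]$ has a good coloring in which $x$ has load at most 1. So in $G/S$ we may raise the capacity of $x$ from 0 to 1. Then fix $v$ opposite to $x$ and delete $vx$. A set $X$ now has potential
\[\rho(S\cup X)-2+[x]-[v].\]
If $[v]=0$, this is nonnegative by (a). If $[v]=1$, then $\rho(S\cup X)=\rho((S\cup X)+vx)+2$. This is at least 3 unless $(S\cup X)+vx=E$, and in that case it is 2 and $[x]=1$. So the new instance is sparse.
\end{proof}

For an edge $vx$ as in Claim~\ref{gap}, to \emph{settle} $vx$ is to precolor $v$ and $x$ with distinct colors and with capacities 1 and 2, and to delete $vx$. Let $F$ be a set not containing $vx$. Put $F^*=F+vx$ if $F$ touches both $v$ and $x$, and $F^*=F$ otherwise. After settling, $F$ has potential at least $\rho(F^*)-\lambda$, where
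\[\lambda=\begin{cases}0&\text{if $F$ touches neither $v$ nor $x$,}\\2&\text{if $F$ does not touch $v$ and $d_F(x)\ge3$,}\\1&\text{otherwise.}\end{cases}\]
When both ends are touched, this follows from the inequality
\begin{equation}\label{exc}
\sigma_z(d+1)-\min(d,2)\le2,
\end{equation}
which holds for every vertex $z$ and every $d\ge0$. Claim~\ref{gap} can be restated as follows.
\begin{quote}
$(\dagger)$ If $F$ touches $x$ but not $v$, and misses a connection at $x$ other than $vx$, then $\rho(F)\ge1+\lambda$.
\end{quote}

\begin{claim}\label{two}
For $vx$ as in Claim~\ref{gap}, no other edge of $H$ joins $x$ to a tied or rigid vertex.
\end{claim}

\begin{proof}
Settle $vx$. By Lemma~\ref{basic} and Claim~\ref{gap}(a), the result is nearly sparse. In it, $x$ has capacity 2 and degree at least 3. So another such edge would give a contradiction by Lemma~\ref{gain}.
\end{proof}

In the next three claims, $v$ and $w$ are tied, $vw$ and $wx$ are links, and $vx$ is an edge of $H$.

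\begin{claim}\label{cB}
There is no vertex $y$ such that $wy$ is an edge and $xy$ is a link.
\end{claim}

\begin{proof}
Otherwise, settle $vx$ and $wy$, giving color 1 to $v,w$ and color 2 to $x,y$. Delete the satisfied links $vw$ and $xy$. Let $F$ be a nonempty set in the new instance. Let $P$ be obtained from $F$ by adding each of $vx$ and $wy$ whose ends are both touched by $F$. The new potential of $F$ is at least $\rho(P)-\lambda-\lambda'$, where $\lambda$ and $\lambda'$ refer to $vx$ and $wy$. Note that $xy\notin P$.
\begin{itemize}
\item If $\lambda+\lambda'\le1$, we use $\rho(P)\ge1$.
\item Let $\lambda=\lambda'=1$. If $F$ touches both $v$ and $w$, then $\rho(P)=\rho(P+vw)+1\ge2$. Otherwise, $(\dagger)$ applies to one of the two edges and gives $\rho(P)\ge2$.
\item If exactly one of $\lambda$ and $\lambda'$ is 2, then $(\dagger)$ gives $\rho(P)\ge3$.
\item If $\lambda=\lambda'=2$, then $P+xy$ touches neither $v$ nor $w$, so it misses $wx$. By $(\dagger)$, $\rho(P)=\rho(P+xy)+1\ge4$.
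\end{itemize}
So the new instance is sparse, a contradiction.
\end{proof}

The next claim is the reason why we allow a rigid vertex.

\begin{claim}\label{cY}
Every set that touches $v$ and $w$ but not $x$ has potential at least 2.
\end{claim}

\begin{proof}
Let $T$ be a set with potential 1 that touches a tied vertex $u$ and misses a connection at $u$. We first note that
\begin{quote}
$(\ddagger)$ no good coloring of $G[T]$ gives load 0 to $u$.
\end{quote}
Otherwise, we could raise the capacity of $u$ in $G/T$ from 0 to 1, and this would make $G/T$ sparse. It follows that $T$ touches the rigid vertex of $G$, which in particular exists. Indeed, if it did not, then making $u$ rigid in $G[T]$ would give a sparse admissible instance, and Lemma~\ref{good} would contradict $(\ddagger)$.

Now suppose that $S$ touches $v$ and $w$ but not $x$, and that $\rho(S)=1$. Then $vw\in S$, since otherwise $S+vw$ would be a proper set with potential 0. Let $S'=S-vw$. Suppose that $S'$ has subsets $T_v$ and $T_w$ with potential 1 that touch $v$ and $w$, respectively. Both touch the rigid vertex. By~\eqref{cup}, the proper set $(T_v\cup T_w)+vw$ then has potential at most 0, which is impossible.

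So for some $u\in\{v,w\}$, every subset of $S'$ that touches $u$ has potential at least 2. Thus $G[S']$ stays sparse if we precolor $u$ with capacity 0. By Lemma~\ref{good}, $G[S']$ has a good coloring in which $u$ has load 0. Color $v$ and $w$ arbitrarily if $S'$ does not touch them.

If $vw$ is satisfied, we contradict $(\ddagger)$ for $T=S$. Otherwise, let $u$ pay for $vw$, and color $x$ opposite to $v$. This is a good coloring of $G[S+vx]$, and $\rho(S+vx)=1$. Now $x$ and $w$ have the same color. Deleting the satisfied link $wx$ from the nearly sparse instance $G/(S+vx)$ makes it sparse, a contradiction.
\end{proof}

\begin{claim}\label{cA}
There is no vertex $y\ne v$ such that $xy$ is an edge and $wy$ is a link.
\end{claim}

\begin{proof}
Suppose that $y$ exists. It is plain or leaning by Claim~\ref{two}. We prove three bounds on potentials, and then reduce the configuration.

\medskip\noindent
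(i) \emph{If $P$ touches $v$ and $w$, and contains $xy$ but neither $vx$ nor $wy$, then $\rho(P)\ge3$.}

If $d_P(x)\ge3$, then $\rho(P)=\rho(P+vx)+2$. If $d_P(x)=2$ and $wx\notin P$, then $\rho(P)=\rho(P+vx+wx)+2$. Both enlarged sets miss $wy$, so they have potential at least 1. In the remaining case, the connections of $P$ at $x$ are $xy$ and possibly $wx$. Then $\rho(P)=\rho(P-xy-wx+wy)+1$, which is at least 3 by Claim~\ref{cY}.

\medskip\noindent
(ii) \emph{If $S$ contains $vx$ and $xy$ and does not touch $w$, then $\rho(S)\ge2$.}

Suppose that $\rho(S)=1$. In $G/S$, give $w$ the majority color of $v$, $x$, and $y$. Delete the links $vw$, $wx$, and $wy$. At most one of them is unsatisfied, and $w$ pays for it. So we precolor $w$ with capacity 0. A set $X$ now has potential $\rho(P)-1-2[w]$, where $P=S\cup X$ is proper. If $[w]=1$, then $\rho(P)=\rho(P-vx+vw+wx)\ge3$ by (i). So the new instance is sparse.

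\medskip\noindent
(iii) \emph{If $S$ touches $w$ but not $v$, contains $xy$ but not $wy$, and has $d_S(y)=2$, then $\rho(S)\ge3$.}

Otherwise, $\rho(S)=2$ and $S$ is connected, by Claim~\ref{gap}(a). Let $yt$ be the other connection of $S$ at $y$, and let $S_0=S-xy-yt$. As in the proof of Claim~\ref{gap}(b), $G[S_0]$ has a good coloring in which $x$ has load at most 1 if it is touched. Color $t$ if it is not yet colored, and color $y$ so that $yt$ is satisfied. If $x$ is not yet colored, color it opposite to $y$. This gives a good coloring of $G[S]$.

In $G/S$, fix $v$ opposite to $x$ and delete $vx$. We can also delete one of the links $wy$ and $vw$. Indeed, if $xy$ is satisfied, then $y$ has load 0. So $y$ has one more unit than its capacity in $G/S$, and it can pay for $wy$. If $xy$ is not satisfied, then $v$ and $y$ have distinct colors, so one of the two links is satisfied.

A set $X$ now has potential $\rho(P)-2-[v]$, where $P=S\cup X$. If $[v]=0$, this is nonnegative by Claim~\ref{gap}(a). Let $[v]=1$. If $wy\notin P$, then $\rho(P)\ge3$ by (i). If $wy\in P$, then $vw\notin P$, and $\rho(P)\ge\rho(P-wy+vw)\ge3$ by (i). So the new instance is sparse, and (iii) holds.

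\medskip
We now reduce the configuration. Precolor $y$ with a color for which it has capacity 2, keeping that capacity. Fix $w$ with the same color, and settle $vx$ so that $v$ also has this color. Delete the satisfied connections $xy$, $vw$, and $wy$. Let $F$ be a nonempty set in the new instance.

Suppose that $F$ does not touch $y$. Its new potential is at least $\rho(F^*)-\lambda-[w]$. If $F$ touches both $v$ and $w$, then $\lambda=1$ and $\rho(F^*)=\rho(F^*+vw)+1\ge2$. If $F$ touches $x$ but not $v$, then $(\dagger)$ applies, because $xy\notin F$. In all other cases, $\lambda+[w]\le1\le\rho(F^*)$.

Suppose that $F$ touches $y$, and let $P=F+xy$. By~\eqref{exc} applied to $x$ and $y$, the new potential of $F$ is at least $\rho(P)-2-[v]-[w]$.
\begin{itemize}
\item If $[v]=[w]=0$, then $\rho(P)\ge2$ by Claim~\ref{gap}(a).
\item If $[v]=1$ and $[w]=0$, then $\rho(P)\ge\rho(P+vx)+1\ge3$ by (ii).
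\item Let $[v]=0$ and $[w]=1$. If $d_P(y)=2$, then $\rho(P)\ge3$ by (iii). Otherwise, $d_P(y)\ge3$, and $\rho(P)=\rho(P+wy)+1\ge3$ by Claim~\ref{gap}(a).
\item If $[v]=[w]=1$, then $\rho(P)=\rho(P+vw)+1\ge4$ by (i).
\end{itemize}
So the new instance is sparse, a contradiction.
\end{proof}

\begin{claim}\label{cC}
There is no tied vertex $w$ whose connections are exactly four links $wv$, $wx$, $wx'$, $wv'$, where $v$ and $v'$ are tied, $vx$ and $v'x'$ are edges, and $xx'$ is a link.
\end{claim}

\begin{proof}
Suppose that $w$ exists. Delete its four links and make $x$ tied. This instance is admissible, since $x$ is exposed once $w$ is gone. Any coloring of it extends to $G$: the vertex $w$ takes the majority color of $v,x',v'$ and pays for at most one of these three links, and $x$ pays for $wx$ if needed. So the instance is not sparse. Hence some set $S$ that does not touch $w$ has $d_S(x)\ge3$ and $\rho(S)=1$. It touches $v$ by Claim~\ref{gap}(a). Symmetrically, we find a set $S'$ for $x'$ and $v'$.

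Let $P$ consist of $S\cup S'$ and the four links at $w$. Then $\rho(P)=\rho(S\cup S')-2\le0$, so $P=E$. Thus $xx'\in S\cup S'$, and so $S$ and $S'$ touch a common vertex. By~\eqref{cup}, $\rho(P)\le-1$, a contradiction.
\end{proof}

We now finish the proof of Theorem~\ref{main} by discharging. Give each face $f$ of $H$ the charge
\[{\rm ch}(f)=e_f+\tfrac32\ell_f-4.\]
Since $e_f+2\ell_f\ge5$, this charge is nonnegative. It is 0 exactly when $f$ is a triangle with one edge and two links, and we call such a face \emph{tight}. Let $n_L$, $n_T$, and $n_R\le1$ count the leaning, tied, and rigid vertices of $H$. By~\eqref{tot} and Euler's formula,
\begin{equation}\label{euler}
0=8+\sum_f{\rm ch}(f)-n_L-2n_T-3n_R.
\end{equation}

\paragraph{The outer face.}
On the boundary walk of the outer face $f_0$, put 1 on each occurrence of an edge and $\frac32$ on each occurrence of a link. The total is ${\rm ch}(f_0)+4$. Each leaning vertex asks for 1 and each tied vertex asks for 2. A vertex divides its request equally among its corners in $f_0$, and the request of a corner is divided equally between its two sides.

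By Lemma~\ref{adj}, an edge is never asked for more than 1. A link is asked for more than $\frac32$ only if both its ends are tied and each has a single corner in $f_0$. Call such an outer link \emph{critical}. It is short by $\frac12$. It is not a bridge, since its ends have degree at least 2 and a single outer corner. So its other side is an inner face. If there are $b$ critical links, then~\eqref{euler} gives
\begin{equation}\label{inner}
\sum_{f\ne f_0}{\rm ch}(f)\le\frac b2-1.
\end{equation}

\paragraph{The inner faces.}
Each critical link $vw$ takes $\frac12$ from an inner face that is not tight, as follows. Let $f$ be the inner face at $vw$.
\begin{itemize}
\item If $f$ is not tight, then $f$ gives $\frac12$ through the link $vw$.
\item If $f$ is tight, name the vertices so that its edge is $vx$ and its other link is $wx$. Then the face $f'$ on the other side of $wx$ gives $\frac12$ through the link $wx$.
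\end{itemize}
In the second case, $f'$ is an inner face, since otherwise $vw$ and $wx$ would be the only connections at $w$, contrary to Claim~\ref{three}. Moreover, $f'$ is not tight. Indeed, its third vertex $y$ could not be $v$, because $vw$ lies on the outer face. So $y$ would contradict Claim~\ref{cB} or Claim~\ref{cA}.

A face gives at most once through each occurrence of a link on its boundary, since the ends of the link tell which rule applies: both are tied in the first case, and $x$ is plain in the second. A face $f$ with at least four connections can afford this, because ${\rm ch}(f)-\frac12\ell_f=e_f+\ell_f-4\ge0$.

The only other faces that are not tight are the triangles with three links. They have charge $\frac12$. Suppose that such a triangle gives through two of its links, and let $q$ be their common end.
\begin{itemize}
\item Suppose that $q$ is tied. It is an end of a critical link, so it has a single outer corner. Each of the two links either lies on the outer face, or is followed around $q$ by a tight face whose other link at $q$ lies on the outer face. So all connections at $q$ are links, and there are at most four of them. By Claim~\ref{three} there are four, and then $q$ is the vertex $w$ of Claim~\ref{cC}.
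\item Suppose that $q$ is plain. Each of the two links is followed around $q$ by a tight face, whose edge joins $q$ to a tied vertex. If these two edges are the same, then $q$ has degree 3, contrary to Claim~\ref{gap}. If they are distinct, then they contradict Claim~\ref{two}.
\end{itemize}
Hence no inner face gives more than its charge, and $\sum_{f\ne f_0}{\rm ch}(f)\ge b/2$. This contradicts~\eqref{inner}. Theorem~\ref{main} follows, and with it Theorem~\ref{t5}.

\end{document}
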